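\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{nb}{Remark}
\allowdisplaybreaks

\title{\bf Prescribing the characteristic set and the centers of mass\\ for a semilinear wave equation\\ under an optimal condition on the perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the one-dimensional focusing wave equation with nonlinearity $|u|^{p-1}u+f(u)+g$, where $f(u)=o(|u|^p)$ and $g$ is subcritical for the scaling. For every $k\ge2$, we construct a solution with exactly one characteristic point, at which it splits into $k$ solitons. More generally, any nonempty locally finite set is the characteristic set of a solution, with any number $k\ge 2$ of solitons at each point. This answers a question of C\^ote and Zaag, which was raised for the pure power. The center of mass of the solitons can be prescribed under a Dini condition on $f$, and we show that this condition is optimal. It allows $f(u)=|u|^p/\log^\alpha(2+u^2)$ for all $\alpha>0$, whereas Hamza and Zaag needed $\alpha>1$. The proof works along characteristics and uses no bound on the derivatives of $f$ and $g$.
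\end{abstract}

\section{Introduction}

We study the characteristic blow-up points of the equation
\begin{equation}\label{eq}
\left\{\begin{array}{l}
\partial_t^2u=\partial_x^2u+|u|^{p-1}u+f(u)+g(x,t,u,\partial_xu,\partial_tu),\\
u(0)=u_0,\quad \partial_tu(0)=u_1,
\end{array}\right.
\end{equation}
where $x\in\R$, $p>1$, and $f$, $g$ are $C^1$ functions such that
\[
(H)\quad\left\{\begin{array}{ll}
|f(u)|\le |u|^p\,\omega(\log|u|)&\text{for }|u|\ge e,\\[2pt]
|g(x,t,u,v,v')|\le M\big(1+|u|^{\frac{p+1}2}+|v|+|v'|\big)^q&\text{on }\R^5.
\end{array}\right.
\]
Here $\omega$ is positive, nonincreasing and tends to $0$, and $1\le q<\frac{2p}{p+1}$. The first line just says that $f(u)=o(|u|^p)$. The range of $q$ is the one in which $g$ is subcritical for the scaling. Some statements also involve the Dini condition
\[
(D)\qquad \int_1^\infty\frac{\omega(s)}s\,ds<\infty .
\]

We use data in $C^2\times C^1$. Along characteristics, \eqref{eq} is a semilinear system for $u$ and $\partial_tu\pm\partial_xu$. It therefore has a unique classical solution, which depends continuously on the data. Unless it is global, this solution is defined on a maximal influence domain $\Omega=\{0\le t<T(x)\}$, where $T$ is $1$-Lipschitz (see Alinhac \cite{Al}). The local existence time depends only on sup norms, so that
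\begin{equation}\label{BC}
|u|+|\partial_xu|+|\partial_tu|\ \text{ is unbounded in the open backward light cone of each }(x,T(x)).
\end{equation}
A point $x_0$ is non-characteristic if $T(x)\ge T(x_0)-\delta_0|x-x_0|$ near $x_0$ for some $\delta_0<1$. The set of the remaining points, called characteristic, is denoted by $\cS$.

\medskip

Throughout the paper,
\[
\beta=\frac2{p-1},\qquad m=\beta+1,\qquad \kappa_0=(\beta m)^{\beta/2}.
\]
The similarity variables at $x_0$ are
\[
w_{x_0}(y,s)=(T(x_0)-t)^\beta u(x,t),\qquad y=\frac{x-x_0}{T(x_0)-t},\qquad s=-\log(T(x_0)-t).
\]
The energy norm and the solitons are given by
\[
\|(h_1,h_2)\|_{\cH}^2=\int_{-1}^1\big(h_1^2+(1-y^2)h_1'^2+h_2^2\big)(1-y^2)^\beta dy,\qquad
\kappa(d,y)=\kappa_0\frac{(1-d^2)^{\beta/2}}{(1+dy)^\beta}.
\]
For $k\ge2$, let $\bar\zeta_1(s),\dots,\bar\zeta_k(s)$ be defined by $\sum_i\bar\zeta_i=0$ and
\begin{equation}\label{barzeta}
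c_1e^{-\beta(\bar\zeta_{i+1}-\bar\zeta_i)}=\frac{\lambda_i}s,\qquad \lambda_i=\frac{i(k-i)}{2\beta},\qquad \frac1{c_1}=\int_0^1\big(t(1-t)\big)^{\beta}dt .
\end{equation}
Then $\bar\zeta_i=(i-\frac{k+1}2)\beta^{-1}\log s+\text{const}$, and $(\bar\zeta_i)$ solves the Toda system
\begin{equation}\label{toda}
\dot\zeta_i=c_1\big(e^{-\beta(\zeta_i-\zeta_{i-1})}-e^{-\beta(\zeta_{i+1}-\zeta_i)}\big),
\end{equation}
in which terms with an index $0$ or $k+1$ are omitted. Given $\sigma=\pm1$ and a function $z(s)$, we put $\sigma_i=\sigma(-1)^{i+1}$. We say that $u$ \emph{has the profile $(k,\sigma,z)$ at $x_0$} if
\begin{equation}\label{profile}
\left\|\begin{pmatrix}w_{x_0}(s)\\ \partial_sw_{x_0}(s)\end{pmatrix}-\begin{pmatrix}\sum_{i=1}^k\sigma_i\,\kappa\big(-\tanh(\bar\zeta_i(s)+z(s))\big)\\0\end{pmatrix}\right\|_{\cH}\to0\quad\text{as }s\to\infty .
\end{equation}
Thus $z$ is the center of mass of the solitons.

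\medskip

When $f=g=0$, Merle and Zaag \cite{MZ07,MZ12a,MZ12b} proved that $\cS$ is locally finite, and that at each point of $\cS$ the solution splits into solitons driven by \eqref{toda}. C\^ote and Zaag \cite{CZ} showed that \eqref{profile} then holds with a constant $z=\zeta_0$, and that every $k\ge2$ and every $\zeta_0$ occur. We refer to \cite{Z} for a recent survey.

Perturbations were treated by Hamza and Zaag in \cite{HZ13} and in \cite{HZ19}, which is the work closest to this one. Theorem 1 of \cite{HZ19} gives a solution with the profile $(k,1,\zeta_0)$ at the origin, for any $k\ge2$ and $\zeta_0$, provided that $(H)$ holds with $q=1$ and $\omega(s)=Cs^{-\alpha}$, $\alpha>1$. It asserts that $0\in\cS$ only under a stronger hypothesis, in which $f$ is bounded by a lower power. More recently, the same authors \cite{HZ26} obtained the blow-up rate at characteristic points for the nonlinearity $|u|^{p-1}u\log^a(2+u^2)$, $a<0$. Both \cite{CZ} and \cite{HZ19} leave open the existence of such a multi-soliton solution with $\cS=\{0\}$.

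Our main result settles this question and removes the restrictions on $f$.

\begin{thm}[A multi-soliton with a single characteristic point]\label{th1}
Assume $(H)$ and $(D)$. Let $k\ge2$, $\sigma=\pm1$ and $\zeta_0\in\R$. There is $T_*(k,\zeta_0)>0$ with the following property. For every $T_0\in(0,T_*]$, there are data in $C^2\times C^1(\R)$, constant near $\pm\infty$, whose solution satisfies
\[
T(0)=T_0,\qquad \cS=\{0\},\qquad T(x)-T(0)\sim-|x|\ \text{ as }x\to0,
\]
and has the profile $(k,\sigma,\zeta_0)$ at the origin.

Under $(H)$ alone, the same is true with $\zeta_0$ replaced by some function $z(s)=o(\log s)$.
\end{thm}

\begin{nb}
These data belong to the space $H^1_{\rm loc,u}\times L^2_{\rm loc,u}$ used in \cite{CZ,HZ19}. The constant $c_1$ in \eqref{barzeta} comes out of our proof. It is the constant of \cite{CZ,HZ19}, because for $f=g=0$ our solution is subject to the classification of \cite{CZ}. An explicit value was already obtained in \cite{AJZ}.
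\end{nb}

Condition $(D)$ allows $f(u)=|u|^p/\log^\alpha(2+u^2)$ for every $\alpha>0$, and even $f(u)=|u|^p/(\log\log(10+u^2))^\alpha$ for $\alpha>1$. It cannot be weakened:

\begin{thm}[Optimality of the Dini condition]\label{th2}
Let $\omega$ be positive, nonincreasing, tending to $0$, and suppose that $(D)$ fails. Then there is a smooth $f$ obeying $(H)$ with this $\omega$ such that, for $g=0$, no solution of \eqref{eq} of locally finite energy has a profile $(k,\sigma,\zeta_0)$ with $k$ even and $\zeta_0$ constant.
\end{thm}

We make no such claim for odd $k$, where the leading drift computed in Section \ref{secopt} cancels. Finally, the whole characteristic set can be prescribed.

\begin{thm}[Prescribing the characteristic set]\label{th3}
Assume $(H)$ and $(D)$. Let $I\neq\emptyset$ be an interval of $\mathbb Z$ and let $(x_n)_{n\in I}$ be increasing, with no accumulation point. Let $k_n\ge2$, $\zeta_{0,n}\in\R$, $\sigma^n=\pm1$ and $0<T_n\le T_*(k_n,\zeta_{0,n})$ satisfy
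\[
\sigma^{n+1}=(-1)^{k_n+1}\sigma^n,\qquad x_n+2T_n\le x_{n+1}-2T_{n+1}.
\]
Then there are data in $C^2\times C^1(\R)$ whose solution satisfies $\cS=\{x_n\mid n\in I\}$ and $T(x_n)=T_n$, and has the profile $(k_n,\sigma^n,\zeta_{0,n})$ at each $x_n$.

Under $(H)$ alone, the same is true with $\zeta_{0,n}$ replaced by some $z_n(s)=o(\log s)$. If $f=g=0$, one may take any $T_n>0$ with $x_n+T_n<x_{n+1}-T_{n+1}$.
\end{thm}

\begin{nb}
The sign rule says that the last soliton at $x_n$ and the first soliton at $x_{n+1}$ have the same sign. For perturbed equations, we need the $T_n$ to be small and slightly more separated than in \cite[Corollary 2]{HZ19}. This is no restriction on the set $\{x_n\}$. Hence every nonempty locally finite set is a characteristic set, which is a converse to \cite{MZ12b}. For infinite $I$, we do not claim that the data are uniformly locally bounded.
\end{nb}

Let us describe the proof. In \cite{HZ19}, the term $f$ acts as a force of size $s^{-\alpha}$, which has to be smaller than the interaction $1/s$ between solitons. We do not treat $f$ as a force. Instead we compare the two null derivatives of $u$ with $U(u)$, where $U^2/2$ is the full potential. The differences solve a linear system, see \eqref{linear}, in which $f$ only enters through a coefficient. Its effect on the centers is then of relative size $\omega$. We proceed in two steps:

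\smallskip
-- Inside the light cone, a Doeblin-type argument for this system reduces the problem to $k+1$ parameters, which we select by a topological argument. This selection follows \cite{CZ}, and the use of one more parameter for the center of mass is the idea of \cite{HZ19}.

\smallskip
-- Outside the light cone, the same variables satisfy a maximum principle, which forces the blow-up curve to be spacelike. This step is in the spirit of Caffarelli and Friedman \cite{CF}, who propagate inequalities such as $\partial_tu>|\partial_xu|$.

\section{Construction of a multi-soliton solution in the light cone}\label{seccone}

In this section we assume $(H)$. After moving a compactly supported part of $f$ into $g$, we may suppose that $f=0$ on $[-1,1]$ and $|f(u)|\le\frac12|u|^p$. Put
\[
N(u)=|u|^{p-1}u+f(u),\qquad U(u)={\rm sgn}(u)\Big(2\int_0^uN\Big)^{1/2},\qquad \Theta(u)=\int_u^{{\rm sgn}(u)\infty}\frac{dv}{U(v)} .
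\]
Then $U\in C^1$, $UU'=N$, $|U|\simeq|u|^{(p+1)/2}$ and $0\le U'\le C|u|^{1/\beta}$. The function $\Theta$ maps each half-line $\{\pm u>0\}$ onto $(0,\infty)$. Its inverses $\Phi_\pm$ solve $\Phi''=N(\Phi)$. As $|u|\to\infty$,
\begin{equation}\label{asym}
|u|\sim\kappa_0\Theta^{-\beta},\qquad |U|\sim\beta\kappa_0\Theta^{-m},\qquad U'\sim m/\Theta .
\end{equation}
The relative errors are $O\big(\omega(\frac12\log|u|)+|u|^{-(p+1)/2}\big)$, as one sees by splitting $\int_0^uf$ at $|v|=|u|^{1/2}$.

We use the coordinates
\[
X=\frac{T_0-t+x}2,\qquad Y=\frac{T_0-t-x}2,\qquad s=-\log(X+Y),\qquad \xi=\frac12\log\frac XY .
\]
The light cone is $\{X,Y\ge0\}$, and $y=\tanh\xi$. Going to the past increases $X$ and $Y$. We call $s$ the \emph{time} of the point. With $A=-\partial_Xu=\partial_tu-\partial_xu$ and $B=-\partial_Yu=\partial_tu+\partial_xu$, the equation reads
\begin{equation}\label{null}
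-\partial_YA=-\partial_XB=N(u)+G,\qquad G=g(x,t,u,\partial_xu,\partial_tu).
\end{equation}
We write $U=U(u)$ and $\mu=U'(u)$. Since $N=\mu U$, we have for every constant $\zeta$
\begin{equation}\label{linear}
\begin{aligned}
-\partial_Y(e^\zeta A-U)&=e^{\zeta}\big[\mu\,(U-e^{-\zeta}B)+G\big],\\
-\partial_X(U-e^{-\zeta}B)&=e^{-\zeta}\big[\mu\,(e^\zeta A-U)-G\big].
\end{aligned}
\end{equation}
Where they make sense, we also use
\[
\theta=\Theta(u),\qquad a=\log(U/A),\qquad b=\log(B/U),\qquad\text{so that}\quad\partial_X\theta=e^{-a},\quad\partial_Y\theta=e^b .
\]
The \emph{plane waves} $\Phi_\pm(e^{-\zeta}X+e^\zeta Y+c)$ solve \eqref{null} with $G=0$, and satisfy $a=b=\zeta$. The function $\kappa_0(e^{-\zeta}X+e^\zeta Y)^{-\beta}$ becomes $\kappa(-\tanh\zeta)$ in similarity variables.

This section is devoted to the following result.

\begin{prop}[A multi-soliton in the light cone]\label{propcone}
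Let $k\ge2$, $\sigma=\pm1$ and $\zeta_0\in\R$. If $s_0=-\log T_0$ is large enough, there are data in $C^2\times C^1([-T_0,T_0])$ and a function $z(s)=o(\log s)$, equal to $\zeta_0$ if $(D)$ holds, with the following properties.

(i) The solution is defined in the closed cone minus its vertex, and \eqref{profile} holds.

(ii) Near $x=\pm T_0$, the data are those of plane waves.

(iii) The function $z_k=\bar\zeta_k+z$ satisfies $2\le z_k\le C\log s$ and $z_k\to\infty$. On the side $\{Y=0,\ 0<X\le T_0\}$, the functions $u$, $A$, $B$ have the sign $\sigma_k$, and
\[
|\log(\theta e^{z_k}/X)|+|a-z_k|+|b-z_k|\le1 .
\]
The mirror statement holds on the side $X=0$, with the first soliton.
\end{prop}

Below, constants never depend on $s_0$. We use the notation
\[
\ell=\log^2s,\qquad R_1=\frac{\log s}{2m-1},\qquad R_2=\frac{\log s}{10(m+2)},\qquad c_0=\frac1{50(m+2)},
\]
and $\e_0(s)=\omega(\beta s/4)+s^{-c_0}$. A term is \emph{negligible} if it is smaller than the quantity being estimated by every power of $s$. Factors such as $s^Ce^{-c\ell}$ and $e^{C\ell-\sqrt s}$ produce negligible terms.

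\medskip

Consider a Lipschitz function $z$ with $|z(s)|\le\log s$ and $|z'(s)|\le1/s$. Put $z_i=\bar\zeta_i+z$ and
\begin{gather*}
r_i=e^{-z_i(s)}X+e^{z_i(s)}Y=2\sqrt{XY}\cosh(\xi-z_i(s)),\\
\cM=\sum_ir_i^{-\beta},\qquad\cM_\pm=\sum_ie^{\pm z_i}r_i^{-m}.
\end{gather*}
On a time interval of length $O(\ell)$, the $z_i$ vary by $O(\ell/s)$. We may thus \emph{freeze} them, which changes the $r_i$ by a factor $1+o(1)$. Let $P_i(s)$ be the point of time $s$ with $\xi=z_i(s)$. The position and the unstable mode of the $i$-th soliton are defined by
\[
\zeta_i(s)=a(P_i(s)),\qquad \nu_i(s)=\frac{\theta}{e^{-\zeta_i(s)}X+e^{\zeta_i(s)}Y}\Big|_{P_i(s)}-1 .
\]

\begin{defi}[A shrinking set]
Given $K,K',R,\delta$, we say that $u$ is in $\mathcal V(s)$ if the following holds at time $s$, for all $i$:
\begin{itemize}
\item[{\rm(V1)}] $|u|<K\cM$, $|A|<K'\cM_-$ and $|B|<K'\cM_+$.
\item[{\rm(V2)}] $\sigma_iu>0$ and $|\theta/r_i-1|<\delta$ where $|\xi-z_i|\le R$. Moreover, $A/U>0$ at $P_i(s)$ and $|\zeta_i-z_i|<\delta$.
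\item[{\rm(V3)}] $|\nu_i|<2s^{-1/2}$.
\end{itemize}
\end{defi}

The next statement is proved in Appendix \ref{app}. It only involves the region
\[
\cZ=\{\min_i|\xi-z_i(s)|\le\beta^{-1}\log s\},
\]
and it applies to any $C^1$ function satisfying \eqref{null} along characteristics with
\begin{equation}\label{G}
|G|\le e^{(m+1)s-\sqrt s}.
\end{equation}

\begin{prop}[Dynamics of the parameters]\label{propdyn}
Given $K$ and $K'$, let $R$ be large enough and $\delta$ small enough. Then the following holds for $s$ large and $0\le\tau\le1$.

(i) Assume {\rm(V1)} and {\rm(V2)} in $\cZ$ at all times in $[s-2\ell,s]$. Assume \eqref{null} and \eqref{G} there too, except possibly in the strips $|\xi-\frac12(z_j+z_{j+1})|\le2$. Then
\begin{equation}\label{rough}
|\zeta_i(s)-\zeta_i(s-\tau)|+|\nu_i(s-\tau)-e^{-\tau}\nu_i(s)|\le C/s .
\end{equation}
At time $s$ and for $|\xi-z_i|\le R_2$, the functions $u$, $A$, $B$ have the sign $\sigma_i$, and
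\begin{equation}\label{core}
|a-\zeta_i|+|b-\zeta_i|\le s^{-3/4},\qquad\Big|\frac\theta{e^{-\zeta_i}X+e^{\zeta_i}Y}-1\Big|\le C|\nu_i|+s^{-3/4}.
\end{equation}

(ii) Assume {\rm(V1)--(V3)}, \eqref{null} and \eqref{G} in $\cZ$ at all times in $[s-4\ell,s]$. Let $\vartheta_\pm\in[\frac12,2]$ and $\e\in[s^{-c_0},1]$ be such that, whenever $\pm u>0$ and $|\log\Theta(u)+s|\le5\ell$,
\begin{equation}\label{amp}
|U(u)|=\vartheta_\pm\beta\kappa_0\Theta(u)^{-m}(1+O(\e)),\qquad U'(u)=\frac m{\Theta(u)}(1+O(\e)).
\end{equation}
Then, with $\vartheta_i=\vartheta_{\sigma_i}$ and the $\zeta_j$ on the right evaluated at $s$,
\begin{equation}\label{fine}
\zeta_i(s)-\zeta_i(s-\tau)=c_1\tau\Big(\frac{\vartheta_{i-1}}{\vartheta_i}e^{-\beta(\zeta_i-\zeta_{i-1})}-\frac{\vartheta_{i+1}}{\vartheta_i}e^{-\beta(\zeta_{i+1}-\zeta_i)}\Big)+O\Big(\frac\e s\Big).
\end{equation}
\end{prop}

By \eqref{asym}, we can always take $\vartheta_\pm=1$ and $\e=\e_0(s)$ in \eqref{amp}. Other values are only used in Section \ref{secopt}.

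\subsection*{Initial data and a priori bounds}

We set $z=\zeta_0$ for $s\le s_0$. The data depend on parameters $|\nu_i^0|\le\frac32s_0^{-1/2}$ and $\phi^0$, where the range of $\phi^0$ will shrink to $0$ as $s_0\to\infty$. Put
\[
\zeta_i^0=z_i(s_0)+\phi^0,\qquad r_i^0=e^{-\zeta_i^0}X+e^{\zeta_i^0}Y .
\]
Let $\chi_1(\xi),\dots,\chi_k(\xi)$ be a smooth partition of unity, with $|\chi_i'|\le C$, which passes from $\chi_i=1$ to $\chi_{i+1}=1$ within distance $1$ of $\frac12(z_i+z_{i+1})(s_0)$. For $s\le s_0$, define
\begin{equation}\label{data}
u=\sum_{i=1}^k\chi_i(\xi)\,\Phi_{\sigma_i}\big(r_i^0+\nu_i^0\,r_i^0(P_i(s_0))\big).
\end{equation}
For $s\ge s_0$, let $u$ be the solution of \eqref{eq} in the cone with the Cauchy data of \eqref{data}. The resulting function is $C^1$, and $\zeta_i(s_0)=\zeta_i^0$, $\nu_i(s_0)=\nu_i^0$.

At times in $[s_0-3\log^2s_0,s_0]$, the argument of $\Phi_{\sigma_i}$ is $r_i(1+o(1))$ as $s_0\to\infty$. There, $u$ is a plane wave outside the strips of Proposition \ref{propdyn}(i), and (V2) holds. Also, (V1) holds with both constants equal to some $C_0$ independent of $K,K',R,\delta$. Indeed, where $\chi_i$ passes to $\chi_{i+1}$ we have
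\[
\cM\simeq r_i^{-\beta}\simeq r_{i+1}^{-\beta},\qquad r_i\simeq e^{-z_i}X,\qquad r_{i+1}\simeq e^{z_{i+1}}Y .
\]
The terms containing $\chi_i'$ are thus bounded by $C\cM/X\le C\cM_-$ and $C\cM/Y\le C\cM_+$.

Let $s^*>s_0$ be maximal such that $u$ exists and is in $\mathcal V(s)$ for $s_0\le s<s^*$. On this interval, (V1) gives $|G|\le(s^Ce^{ms})^q$. This implies \eqref{G}, since $qm<m+1$. Hence Proposition \ref{propdyn}(i) applies for $s_0\le s<s^*$, and part (ii) applies when in addition $s\ge s_0+5\log^2s_0$.

\begin{lem}[Upper bounds]\label{lemup}
One can fix $K$, then $K'$, then $R$ arbitrarily large, so that for $s_0$ large, {\rm(V1)} holds on $[s_0,s^*)$ with the constants $K/2$ and $K'/2$.
\end{lem}

\begin{proof}
In this proof, $C$ is independent of $K,K',R$. Fix a point $(X,Y)$ of time $s$, freeze the $z_i$, and put $T_1=\min(T_0,e^{-s+\ell})$. By \eqref{null},
\begin{align*}
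A(X,Y)&=A(X,T_1-X)+\int_Y^{T_1-X}(N(u)+G)\,dY',\\
u(X,Y)&=u(X,T_1-X)+\int_Y^{T_1-X}B(T_1-Y',Y')\,dY'+\iint_{\substack{X'>X,\ Y'>Y\\X'+Y'<T_1}}(N(u)+G).
\end{align*}
The terms in $G$ are negligible. So are the boundary terms if $T_1<T_0$. If $T_1=T_0$, the boundary terms are bounded by $C\cM_-$ and $C\cM$ respectively, because the weights decrease in $X$ and $Y$ and $-\partial_Y\cM=\beta\cM_+$.

Applying (V1) and (V2) with the center nearest to $\xi$, we get
\[
|N(u)|\le C\sum_jr_j^{-m-1}\big(1+K^p\,\mathbf 1_{|\xi-z_j|\ge R-1}\big).
\]
The part of $\{\rho<r_j<\rho+d\rho\}$ where $|\xi-z_j|\ge R-1$ has area at most $Ce^{-2R}\rho\,d\rho$. Therefore
\[
|u|\le C(1+K^pe^{-2R})\cM,\qquad |A|\le C(1+K^p)\cM_- ,
\]
and likewise for $B$. The choice of constants follows.
\end{proof}

We now fix $K,K',R,\delta$ as in Lemma \ref{lemup} and Proposition \ref{propdyn}. Put
\[
\phi_i=\zeta_i-\bar\zeta_i,\qquad\bar\phi=\frac1k\sum_i\phi_i,\qquad\psi_i=\phi_i-\bar\phi,\qquad V=\sum_i\psi_i^2 .
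\]

\begin{lem}[Control of the positions]\label{lemtoda}
There is $C_*$ such that, for $s_0\le s'\le s<s^*$,
\begin{equation}\label{mean}
V(s)\le C_*\e_0(s_0),\qquad|\bar\phi(s)-\bar\phi(s')|\le C_*\int_{s'}^{s+s'}\frac{\e_0(t)}t\,dt .
\end{equation}
If $s^*=\infty$, then $V(s)\to0$.
\end{lem}

\begin{proof}
For $s\le s_0+5\log^2s_0$, \eqref{rough} gives $|\phi_i-\phi^0|\le C\log^2s_0/s_0$. At later times, \eqref{fine}, \eqref{barzeta} and \eqref{toda} give
\[
\phi_i(s)-\phi_i(s-\tau)=\frac\tau s(e_{i-1}-e_i)+O\Big(\frac{\e_0(s)}s\Big),\qquad e_i=\lambda_i\big(e^{-\beta(\psi_{i+1}-\psi_i)(s)}-1\big),
\]
with $e_0=e_k=0$. Summing in $i$, and then over time steps, we obtain the second bound. The initial layer and the fractional step contribute at most $C\log^2s'/s'\le C\int_{s'}^{2s'}t^{-1-c_0}dt$.

Since $|\psi_i|\le2\delta$ and $\sum\psi_i=0$, we also have
\[
V(s)-V(s-1)\le\frac2s\sum_ie_i(\psi_{i+1}-\psi_i)+\frac{C\e_0(s)}s\le\frac{-cV(s)+C\e_0(s)}s .
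\]
The first bound follows by induction on unit steps. The limit follows from $\e_0\to0$ and $\sum1/n=\infty$.
\end{proof}

\subsection*{The topological argument}

\begin{prop}[A solution trapped in $\mathcal V(s)$]\label{proptop}
For $s_0$ large, the parameters and the function $z$ can be chosen so that $s^*=\infty$ and $\zeta_i-z_i\to0$. Moreover, $\sup_{s\ge s_0}(|\zeta_i-z_i|+s|z'|)\to0$ as $s_0\to\infty$, and $z=o(\log s)$. Under $(D)$, one can take $z\equiv\zeta_0$.
\end{prop}

\begin{proof}
\emph{The case where $(D)$ holds.} Take $z\equiv\zeta_0$. The function $E(s)=C_*\int_s^\infty\e_0(t)\,dt/t$ is finite and tends to $0$. The parameters range over the box
\[
\mathcal Q=\{|\phi^0|\le3E(s_0),\ |\nu_i^0|\le\tfrac32s_0^{-1/2}\}.
\]
Let $O_0^\pm$ be the set of parameters for which $\pm(\bar\phi(s)-\zeta_0)>2E(s)$ at some $s\in[s_0,s^*)$. For $1\le i\le k$, define $O_i^\pm$ in the same way by the condition $\pm\nu_i(s)>s^{-1/2}$. All the inequalities involved are strict, so these sets are open in $\mathcal Q$ by continuous dependence. Each of them contains the corresponding face of $\mathcal Q$.

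We claim that $O_j^+\cap O_j^-=\emptyset$. For $j=0$, \eqref{mean} shows that $\bar\phi-\zeta_0$ keeps its sign once $|\bar\phi-\zeta_0|>2E$. For $j\ge1$, suppose that $\nu_j(s)>s^{-1/2}$. Then \eqref{rough} gives $\nu_j(s+\tau)>0$ for $0\le\tau\le1$, and $\nu_j(s+1)>(s+1)^{-1/2}$. So $\nu_j$ stays positive up to $s^*$. The other sign is identical, and the claim follows.

By the Poincar\'e--Miranda theorem, the $k+1$ functions
\[
{\rm dist}(\cdot,\mathcal Q\setminus O_j^+)-{\rm dist}(\cdot,\mathcal Q\setminus O_j^-)
\]
have a common zero. By the claim, this zero lies in none of the $O_j^\pm$. For these parameters, $|\nu_i|\le s^{-1/2}$ and $|\bar\phi-\zeta_0|\le2E$ on $[s_0,s^*)$. By Lemma \ref{lemtoda}, $|\zeta_i-z_i|=o(1)$ as $s_0\to\infty$. With \eqref{core}, this improves (V2), while Lemma \ref{lemup} improves (V1). Hence $s^*=\infty$, and $\zeta_i-z_i\to0$ by Lemma \ref{lemtoda}.

\emph{The general case.} Take $\phi^0=0$ and $S_j=2^js_0$. If $S_j<s^*$, extend $z$ to $[S_j,S_{j+1}]$ as the affine function with $z(S_{j+1})=\bar\phi(S_j)$. Thus $z=\zeta_0$ on $[S_0,S_1]$. By \eqref{mean} and induction on $j$,
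\[
s|z'(s)|+|\bar\phi(s)-z(s)|\le C\e_0\big(\max(s_0,s/4)\big)\qquad\text{for }s<s^* .
\]
So $z$ is admissible, and it depends continuously on the parameters. We conclude as before, using only the parameters $\nu_i^0$ and the sets $O_1^\pm,\dots,O_k^\pm$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propcone}]
Take the solution of Proposition \ref{proptop}. Item (ii) and the bounds on $z_k$ are clear.

(i) We have
\[
\partial_sw=e^{-\beta s}(XA+YB-\beta u),\qquad(1-y^2)\partial_yw=2e^{-\beta s}\frac{XY}{X+Y}(B-A),\qquad dy=(1-y^2)d\xi .
\]
Let $h=u-\sum\sigma_i\kappa_0r_i^{-\beta}$, with the $z_i$ frozen at $s$. The square of the norm in \eqref{profile} is then at most
\[
C\int_\R(XY)^\beta\big(h^2+X^2(\partial_Xh)^2+Y^2(\partial_Yh)^2\big)d\xi .
\]
By (V1), the integrand is bounded by $C\sum_ie^{-2\beta|\xi-z_i|}$. By \eqref{core} and \eqref{asym}, it tends to $0$ uniformly at bounded distance from each $z_i$. This proves \eqref{profile}.

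(iii) Here $o(1)$ is uniform as $s_0\to\infty$. Given $(X,0)$, let $P'=(X,Y')$ be the point with $\xi=z_k+R_2/2$. At $P'$ we have
\[
\theta=e^{-z_k}X(1+o(1)),\qquad a=z_k+o(1),
\]
by \eqref{core}, or by \eqref{data} if $P'$ lies before $s_0$. Between $P'$ and $(X,0)$, (V1) gives $|B|\le Ce^{z_k}r_k^{-m}$ and $|N(u)+G|\le Cr_k^{-m-1}$. Since $e^{z_k}Y'\le Ce^{-R_2}r_k$, the relative variations of $u$ and $A$ on this segment are $o(1)$. The two estimates therefore hold at $(X,0)$ too.

Now integrate $-\partial_XB=N(u)+G$ along $Y=0$, from $X$ to $e^\ell X$. The boundary term and the term in $G$ are negligible, so
\[
\sigma_kB(X,0)=(1+o(1))\int_X^{\infty}\beta m\kappa_0(e^{-z_k}X')^{-m-1}dX'=(1+o(1))\,e^{z_k}|U| .
\]
Thus $b=z_k+o(1)$. The side $X=0$ is symmetric.
\end{proof}

\section{The solution outside the light cones}\label{secout}

Suppose that $u$, $A$, $B$ have the same sign. Then $\theta$ decreases in every future causal direction, and \eqref{null} gives
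\begin{equation}\label{ab}
-\partial_Ya=\mu\big(e^b-e^a(1+G/N)\big),\qquad-\partial_Xb=\mu\big(e^{-b}(1+G/N)-e^{-a}\big).
\end{equation}
Put $\gamma=(m+1-qm)/(q+1)>0$. If
\begin{equation}\label{region}
\theta\le\theta_*,\qquad\max(|a|,|b|)\le\gamma\log(1/\theta),
\end{equation}
with $\theta_*$ small, then $(H)$ gives
\[
|G/N|\le C\theta^{m+1}\theta^{-q(m+\gamma)}=C\theta^\gamma<1 .
\]
Hence $\mu|G/N|<C_1\theta^{\gamma-1}$ for some $C_1$. We decrease $\theta_*$ so that $C_1\theta_*^\gamma<\gamma/2$.

\begin{lem}[Barriers]\label{lembar}
Let $h$ be a $C^1$ function with $-h'(\theta)\ge C_1\theta^{\gamma-1}$. Let $Q$ be a point at which \eqref{region} holds. If $\max(a,b)<h(\theta)$ on short segments of both backward characteristics from $Q$, with $Q$ excluded, then this inequality also holds at $Q$. The same is true for the inequality $\min(a,b)>-h(\theta)$.
\end{lem}

\begin{proof}
Suppose that $a=h(\theta)\ge b$ at $Q$. By \eqref{ab},
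\[
-\partial_Ya\le\mu|G/N|e^b<-h'(\theta)e^b=-\partial_Yh(\theta).
\]
So $a>h(\theta)$ just before $Q$, which is a contradiction. If $a=-h(\theta)\le b$, then $-\partial_Ya\ge-\mu|G/N|e^b>\partial_Yh(\theta)$, again a contradiction. The two cases involving $b$ follow by the reflection $x\to-x$, which sends $(a,b)$ to $(-b,-a)$.
\end{proof}

\subsection*{Proof of Theorems \ref{th1} and \ref{th3}}

Theorem \ref{th1} will follow from the case of one point. On each interval $[x_n-T_n,x_n+T_n]$, we take the data of Proposition \ref{propcone}. The threshold $T_*$ does not depend on $x_n$, because $(H)$ is uniform in $x$. We take it so small that $2T_*<\theta_*$ and that \eqref{region} holds strictly on the sides of the cones. This is possible since there $\theta\le e^{-s}$ and $|a|,|b|\le C\log s$.

\medskip
\noindent{\bf Step 1: Completing the data.}
Consider the gap $[x_n+T_n,x_{n+1}-T_{n+1}]$. By the sign rule, the plane waves at its two ends have a common sign $\sigma$. On the gap we take
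\[
u_0=\Phi_\sigma(\theta_0),\qquad u_1=U(u_0)\sqrt{1+\theta_0'^2},
\]
so that $a=b$ and $\sinh a=-\theta_0'$. Plane waves have this form, with $\theta_0$ affine. We choose a smooth $\theta_0$ which continues the two affine functions near the ends and satisfies
\[
0<\theta_0<\theta_*,\qquad1+2|\theta_0'|<\theta_0^{-\gamma}.
\]
To do so, flatten each affine function within a very short distance, changing its value by a factor at most $2$. Then join the two resulting constants. They are at most $2T_n$ and $2T_{n+1}$, and the gap has length at least $T_n+T_{n+1}$, so a bounded slope is enough. On an unbounded gap, we simply keep the constant. Since $e^{|a|}\le1+2|\theta_0'|$, \eqref{region} holds strictly on the gap.

Let $u$ be the solution with these data. By finite speed of propagation and \eqref{BC}, $\Omega$ contains each closed cone minus its vertex. By \eqref{profile}, $u$ is unbounded in each cone, so $T(x_n)=T_n$. It remains to determine $\cS$. Let
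\[
\mathcal E=\{t\ge0,\ x+t\ge x_n+T_n,\ x-t\le x_{n+1}-T_{n+1}\},
\]
where one condition is dropped for an unbounded gap. The set $\partial\mathcal E\cap\Omega$ consists of the gap and of the adjacent sides of the cones, without their vertices.

\medskip
\noindent{\bf Step 2: In $\mathcal E\cap\Omega$, the functions $u,A,B$ have the sign $\sigma$ and \eqref{region} holds strictly.}
This is true on $\partial\mathcal E\cap\Omega$. If it fails somewhere, take an earliest such point $Q$ in a closed backward cone contained in $\Omega$. Since $|u|$ increases in time before $Q$, we have $0<\theta(Q)<\theta_*$. By continuity, $a$ and $b$ are finite at $Q$ and \eqref{region} holds there. Lemma \ref{lembar} with $h=\gamma\log(1/\theta)$ now gives a contradiction.

\medskip
\noindent{\bf Step 3: Each $x_n$ is characteristic.}
Use the coordinates $X,Y$ attached to $(x_n,T_n)$. On $Y=0$ we have $\min(a,b)\ge1$. For $Y_1>0$ small, the segment $\{X=T_n/2,\ -Y_1\le Y\le0\}$ lies in $\Omega$, and $\min(a,b)>\frac12$ on it. Lemma \ref{lembar} with $h=-(C_1/\gamma)\theta^\gamma$ then gives
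\[
b>0\quad\text{in }\Omega\cap\{0<X\le T_n/2,\ -Y_1\le Y\le0\}.
\]
Hence $0<\theta(X,Y)\le\theta(X,0)-|Y|$ in this set. For small $X$, the point $(X,-\theta(X,0))$ is therefore not in $\Omega$. But $\theta(X,0)=o(X)$ by Proposition \ref{propcone}(iii). As $T$ is $1$-Lipschitz, this gives $T(x)-T_n\sim-(x-x_n)$ as $x\downarrow x_n$. The left side is symmetric. Thus $x_n\in\cS$, and $T(x)<T_n+|x-x_n|$ for all $x\ne x_n$.

\medskip
\noindent{\bf Step 4: No other point is characteristic.}
Let $x_0\in(x_n,x_{n+1})$; an unbounded component is treated in the same way. The sides of the cones lie in $\Omega$, so $(x_0,T(x_0))$ is interior to $\mathcal E$. By Step 3, for small $\epsilon>0$, the closed backward cone $\Delta$ of $(x_0,T(x_0)+\epsilon)$ avoids the two vertices. So $\Delta$ meets $\partial\mathcal E$ in a compact subset of $\Omega$, and $\Delta\setminus\mathcal E$ is relatively compact in $\Omega$. Lemma \ref{lembar} with $h=H-(C_1/\gamma)\theta^\gamma$ and $H$ large gives
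\[
|a|,|b|\le H\quad\text{in }\Delta\cap\mathcal E\cap\Omega .
\]

Let $x$ be close to $x_0$. By this bound and \eqref{BC}, $\theta$ takes arbitrarily small values in the part of $\mathcal E$ lying in the open backward cone of $(x,T(x))$. By monotonicity, $\theta(x,t)\downarrow0$ as $t\uparrow T(x)$. Consequently, near $x_0$, the function $T$ is the pointwise limit as $\lambda\to0$ of the level curves $\{\theta=\lambda\}$. These are $C^1$ graphs, whose slope has modulus
\[
\Big|\frac{B-A}{B+A}\Big|=\Big|\tanh\frac{a+b}2\Big|\le\tanh H<1 .
\]
Hence $x_0\notin\cS$.

\medskip
Finally, let $f=g=0$. By scaling, Proposition \ref{propcone} provides a solution in a cone of any height, with the same profile and the same estimates on the sides in terms of the shifted time. As $G=0$, Lemma \ref{lembar} holds for any $C_1>0$, without \eqref{region}. Step 2 reduces to the positivity of $\sigma u$, $\sigma A$, $\sigma B$, which is immediate from \eqref{null}. So any smooth positive $\theta_0$ with the right behavior at the ends will do in Step 1, and Steps 3 and 4 are unchanged. This concludes the proof of both theorems.\qed

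\section{Optimality of the Dini condition}\label{secopt}

We prove Theorem \ref{th2}. Let $\tilde\omega(s)=\int\omega(\lambda s)\varphi(\lambda)\,d\lambda$, where $\varphi\in C_c^\infty(1,2)$ is nonnegative and has integral $1$. Then
\[
\omega(2s)\le\tilde\omega(s)\le\omega(s),\qquad|\tilde\omega'(s)|\le C/s .
\]
Let $f(u)=u^p\tilde\omega(\log u)$ for large positive $u$, smoothly cut off to $0$ elsewhere. Then $|N'(u)|\le C|u|^{p-1}$. The function $\tilde\omega$ varies by $O(\ell/s)$ at distance $O(\ell)$ from $\beta s$. The other values of $u$ contribute negligibly to the integrals defining $U$ and $\Theta$. So \eqref{amp} holds with
\[
\vartheta_+=(1+\tilde\omega(\beta s))^{-\beta/2},\qquad\vartheta_-=1,\qquad\e=s^{-c_0}.
\]
Suppose that a solution $u$ has the profile $(k,\sigma,\zeta_0)$ with $k$ even. We take $z\equiv\zeta_0$.

\medskip
\noindent{\bf Step 1: Removing a free wave.}
We use the inequality
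\[
\|(1-y^2)^{\beta/2}h\|_{L^\infty}\le C\|(h,0)\|_{\cH}
\]
from \cite[Lemma 2.2]{MZ07}. It shows that $W=(XY)^{\beta/2}u$ satisfies
\begin{equation}\label{unif}
\sup_\xi\Big|W-\sum_i\sigma_i\kappa_0(2\cosh(\xi-z_i))^{-\beta}\Big|\to0\quad\text{as }s\to\infty .
\end{equation}
For $s\ge s_1$, with $s_1$ large, write $u=u_L+\tilde u$. Here $u_L$ is the free wave with the data of $u$ at time $s_1$, and $\tilde u$ is the Duhamel integral of $N(u)$. In particular $\tilde u$ is $C^1$ in the open cone.

At time $s_1$, the function $(XY)^{\beta+1}(\partial_tu)^2$ is integrable. D'Alembert's formula and the Cauchy--Schwarz inequality then give
\begin{equation}\label{free}
|u_L|\le C(X^{-\beta/2}+Y^{-\beta/2}),\qquad\text{hence}\qquad(XY)^{\beta/2}|u_L|\le Ce^{-\beta s/2}.
\end{equation}
Thus $|W|\le Ce^{-\beta s/2}+C_2\,\mathcal K(|W|^p)$, where $C_2$ does not depend on $s_1$ and
\[
\mathcal Kh(X,Y)=\iint_{t_1,t_2>0}e^{-\beta(t_1+t_2)/2}h(Xe^{t_1},Ye^{t_2})\,dt_1dt_2 .
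\]
The integral is restricted to points of time at least $s_1$.

\medskip
\noindent{\bf Step 2: The function $\tilde u$ satisfies the assumptions of Proposition \ref{propdyn}.}
Let $\Lambda_\lambda=\sum_ie^{-\lambda|\xi-z_i(s)|}+s^{-p}$. In $\mathcal K\Lambda_\lambda$, the region $t_1+t_2\ge\ell$ is negligible. In the remaining region we freeze the $z_i$, and $\mathcal K$ is bounded by the convolution in $\xi$ with $\frac2\beta e^{-\beta|\xi|}$. Therefore
\[
\mathcal K\Lambda_\lambda\le C\Lambda_{\min(\lambda,\beta)}\qquad(\lambda>0,\ \lambda\ne\beta),
\]
uniformly for large $s_1$.

Fix $\lambda\in(\beta/p,\beta)$. By \eqref{unif}, for any $\epsilon>0$ we have $|W|^p\le\epsilon|W|+C_\epsilon\Lambda_\lambda$ if $s_1$ is large. The ratio $|W|/\Lambda_\lambda$ is bounded on bounded time intervals, so we can absorb the first term. We get $|W|\le C\Lambda_\lambda$. Hence $|W|^p\le C\Lambda_{p\lambda}$, and then $|W|\le C\Lambda_\beta$. It follows that
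\[
|N(u)|\le C\sum_ir_i^{-m-1}+Cs^{-p}(XY)^{-\beta/2-1}.
\]
Integrating along a characteristic, with the same splitting, we find
\[
|\partial_X\tilde u|\le C\cM_-+Cs^{-p}X^{-1}(XY)^{-\beta/2},
\]
and the symmetric bound for $\partial_Y\tilde u$. In $\cZ$, the last term is at most $C\cM_-$, and $\Lambda_\beta\le C(XY)^{\beta/2}\cM$. So $\tilde u$ satisfies (V1) in $\cZ$ for some $K,K'$.

The function $\tilde u$ solves \eqref{null} with $G=N(u)-N(\tilde u)$. In $\cZ$, \eqref{free} gives $|G|\le s^Ce^{(2+\beta/2)s}$, which implies \eqref{G}. Next,
\[
-X(XY)^{\beta/2}\partial_X\tilde u=\int_{t>0}e^{-\beta t/2}\big((XY)^{p\beta/2}N(u)\big)(X,Ye^t)\,dt .
\]
By \eqref{unif} and dominated convergence, this gives $-\partial_X\tilde u\sim\sigma_i\beta\kappa_0e^{-z_i}r_i^{-m}$ at $P_i(s)$. Together with \eqref{unif}, it shows that the parameters of $\tilde u$ satisfy
\[
\zeta_i-z_i\to0,\qquad\nu_i\to0,
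\]
and that (V2) holds for large $s$, whatever $R$ and $\delta$. By \eqref{rough}, $\nu_i(s)=e^{-1}\nu_i(s+1)+O(1/s)$. Iterating, $\nu_i=O(1/s)$, so (V3) holds too.

\medskip
\noindent{\bf Step 3: The center of mass drifts.}
We sum \eqref{fine} in $i$. For even $k$, $\sum_{i=1}^{k-1}(-1)^{i+1}\lambda_i=k/(4\beta)$. Hence
\begin{align*}
\sum_i\big(\zeta_i(s)-\zeta_i(s-1)\big)&=\frac\sigma s\big(\vartheta_+-\vartheta_+^{-1}\big)\Big(\frac k{4\beta}+o(1)\Big)+O(s^{-1-c_0})\\
&=-\frac{\sigma k}4\,\frac{\tilde\omega(\beta s)}s\,(1+o(1))+O(s^{-1-c_0}).
\end{align*}
Since $(D)$ fails, $|\sum_i\zeta_i(s)|\to\infty$ along the integers. This contradicts $\sum_i\zeta_i\to k\zeta_0$, and Theorem \ref{th2} is proved.\qed

\appendix
\section{Dynamics of the equation near multi-solitons}\label{app}

We prove Proposition \ref{propdyn}. Part 1 deals with the model case of \eqref{linear}, in which $\mu=m/(X+Y)$. Parts 2 and 3 give items (i) and (ii).

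\subsection*{Part 1: The linear system}

In this part $r=X+Y$. We fix $P_0\in[\frac12,2]^2$, and let $\cD$ be the set of points of $(0,\infty)^2$ lying on or above a given line of negative slope through $P_0$. Thus $r\ge\frac12$ on $\cD$, and $\cD$ is stable when $X$ or $Y$ increases. For a pair $v=(v_1,v_2)$ of Borel functions on $\cD$, put
\[
\cT v(X,Y)=\Big(\int_Y^\infty\frac{m\,v_2(X,Y')}{X+Y'}\,dY',\ \int_X^\infty\frac{m\,v_1(X',Y)}{X'+Y}\,dX'\Big).
\]
For $\eta\in(0,\frac14]$, define the weights and the norm
\[
\pi_{j,l}=r^{\eta-m}\Big(\frac rX\Big)^j\Big(\frac rY\Big)^l,\qquad\pi_1=\pi_{m,m-\frac12},\qquad\pi_2=\pi_{m-\frac12,m},\qquad\|v\|=\max_{i=1,2}\sup_{\cD}\frac{|v_i|}{\pi_i}.
\]
We have $\pi_1\ge r^{\eta-m}$ and $\pi_1\ge r^\eta X^{-m}$. Treating separately the ranges $Y'\ge X$ and $Y'\le X$, we find, for $0\le j\le m-\frac12$ and $0\le l\le m$,
\begin{equation}\label{gain}
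\int_Y^\infty\frac{\pi_{j,l}}{r}(X,Y')\,dY'\le C\pi_{j,(l-\frac12)_+},\qquad\int_Y^\infty\frac{\pi_2}{r}(X,Y')\,dY'\le C\pi_{m-\frac12,m-1}\le Ce^{-|\xi|}\pi_1 .
\end{equation}
The symmetric bounds hold for integrals in $X'$. In particular $\cT$ is bounded, and there is $n=n(m)$ such that
\begin{equation}\label{reg}
|\cT^nv|\le C\|v\|\,r^{\eta-m}.
\end{equation}
We also have
\begin{equation}\label{tail}
\|\mathbf 1_{|\xi|\ge R}\,\cT v\|+\|\cT(\mathbf 1_{|\xi|\ge R}\,v)\|\le Ce^{-R/2}\|v\| .
\end{equation}
At points with $|\xi|\ge R$, this follows from \eqref{gain}. At the other points, only the range $Y'\ge e^{2R}X$ contributes to the first component, and it gives $CX^{\eta-m}e^{-(1-2\eta)R}\|v\|$. The second component is symmetric.

\begin{lem}\label{lemlin}
There are $\eta\in(0,\frac14]$ and $C$, depending only on $m$, such that if $v=\cT v+S$ on $\cD$ and $\|v\|<\infty$, then $\|v\|\le C(\|S\|+|v_1(P_0)|)$.
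\end{lem}

\begin{proof}
Assume that $\|S\|+|v_1(P_0)|\le1$. The function $v'=\cT^{n+1}v=v-\sum_{j\le n}\cT^jS$ satisfies $v'=\cT(v'+\cT^nS)$. It is enough to show that $\alpha=r^mv'$ satisfies $|\alpha|\le Cr^\eta$.

By \eqref{reg}, $|\alpha|/r^\eta$ is bounded, by a constant that we do not yet control. Also $|\alpha_1(P_0)|\le C$. For $Y_1>Y$, with $r_1=X+Y_1$ and $r'=X+Y'$,
\begin{equation}\label{conv}
\alpha_1(X,Y)=\Big(\frac r{r_1}\Big)^m\alpha_1(X,Y_1)+\int_Y^{Y_1}\frac{m\,r^m}{r'^{\,m+1}}\big(\alpha_2(X,Y')+O(r'^{\,\eta})\big)\,dY' ,
\end{equation}
and symmetrically for $\alpha_2$. The weights in \eqref{conv} are positive and have total mass $1$.

For $L\ge4$, let $O(L)$ be the diameter of the set of values taken by $\alpha_1$ and $\alpha_2$ on $\cD\cap\{r\le L\}$. Define $O'(L)$ in the same way on $\cD\cap\{r=L\}$.

\emph{Maximum principle.} If $C'$ is large in terms of $m$ and $\eta$, the functions $\alpha_i+C'r^\eta$ satisfy \eqref{conv} with the sign $\le$ and no error term. Take $r_1=L$. The boundary weight is at least $(2L)^{-m}$, so the supremum of these functions over $\{r\le L\}$ equals their supremum over $\{r=L\}$. The same argument applies to $-\alpha$. Hence
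\[
O(L)\le O'(L)+CL^\eta .
\]

\emph{Doeblin's minorization.} Let $\overline\alpha$ and $\underline\alpha$ be the supremum and the infimum of $\alpha_1,\alpha_2$ on $\cD\cap\{r\le6L\}$. Let $\langle\alpha_1\rangle$ be the mean of $\alpha_1$ on $[2L,3L]^2$. Consider a point of $\cD$ with $L\le r\le2L$. Apply \eqref{conv} with $Y_1=3L$, keeping only $Y'\in[2L,3L]$, and then apply the symmetric formula in the same way. This gives
\[
\overline\alpha-\alpha_1\ge c\,(\overline\alpha-\langle\alpha_1\rangle)-CL^\eta ,
\]
where $c>0$ depends only on $m$. At a point with $r=L$, one more integration, over $[X,X+L]$, gives the same bound for $\overline\alpha-\alpha_2$ with a smaller $c$. Likewise, $\alpha_i-\underline\alpha\ge c(\langle\alpha_1\rangle-\underline\alpha)-CL^\eta$ on $\{r=L\}$. Adding these bounds, we get $O'(L)\le(1-c)O(6L)+CL^\eta$.

We have shown that $O(L)\le(1-c)O(6L)+CL^\eta$. Choose $\eta$ with $(1-c)6^\eta<1$. Since $\sup_{L\ge4}O(L)/L^\eta$ is finite, it is at most $C$. As $|\alpha_1(P_0)|\le C$, the lemma follows.
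\end{proof}

From now on $\eta$ is fixed. Consider the compact convex set
\[
\Sigma=\cD\cap\{|\xi|\le R_1,\ r\le e^\ell\}.
\]
Functions on $\Sigma$ are extended by $0$. For $P\in\Sigma$, let $P^\uparrow$ be the point where the ray from $P$ in the direction of increasing $Y$ leaves $\Sigma$. It lies on $\{\xi=-R_1\}$ or on $\{r=e^\ell\}$. Put $v_1^{\rm in}(P)=v_1(P^\uparrow)$, and define $v_2^{\rm in}$ symmetrically.

\begin{lem}\label{lemsec}
Let $s$ be large. Let $v$ be continuous on $\Sigma$, with
\begin{equation}\label{model}
-\partial_Yv_1=\frac mr(v_2+F_2),\qquad-\partial_Xv_2=\frac mr(v_1+F_1).
\end{equation}
Then $\|v\|\le C(|v_1(P_0)|+\|v^{\rm in}\|+\|\cT F\|)$, where $C$ depends only on $m$.
\end{lem}

\begin{proof}
We have $v=\cT v+S$, where $S=v^{\rm in}+\cT F$ on $\Sigma$ and $S=-\cT v$ on $\cD\setminus\Sigma$. The latter vanishes for $r>e^\ell$. By \eqref{tail}, its norm is at most $Ce^{-R_1/2}\|v\|$. We apply Lemma \ref{lemlin} and absorb this term.
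\end{proof}

Finally, we need an explicit solution of \eqref{model} with $F=0$ which carries an incoming wave $X^{-m}$. With $\varsigma=X/r\in(0,1)$, we look for it in the form
\[
\Psi_i^-=r^{-m}\big(-c_1\log r+\varphi_i(\varsigma)\big),\qquad i=1,2.
\]
Writing $d=\varphi_1-\varphi_2$, the equations become
\[
\varphi_1'=-\frac{c_1+md}\varsigma,\qquad\varphi_2'=\frac{c_1-md}{1-\varsigma}.
\]
Their difference is $\big((\varsigma(1-\varsigma))^md\big)'=-c_1(\varsigma(1-\varsigma))^{\beta}$. We take
\[
d(\varsigma)=c_1\big(\varsigma(1-\varsigma)\big)^{-m}\int_\varsigma^1\big(t(1-t)\big)^{\beta}dt ,
\]
and obtain $\varphi_1$ by integration. As $\varsigma\to1$, $d$ is bounded, hence so are $\varphi_1$ and $\varphi_2$. As $\varsigma\to0$, the definition of $c_1$ gives $d=\varsigma^{-m}(1+O(\varsigma))$. Hence
\begin{equation}\label{Psi}
\varphi_2=O(\varsigma^{1-m}),\qquad\varphi_1=\varsigma^{-m}(1+O(\varsigma)).
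\end{equation}
The mirror image $\Psi^+(X,Y)=(\Psi_2^-,\Psi_1^-)(Y,X)$ is also a solution, and so is $r^{-m}(1,1)$.

\subsection*{Part 2: Proof of item (i)}

Fix $i$ and $s$, and freeze the $z_j$. Write $\zeta=\zeta_i(s)$, and let $\varrho$ be the value of $\sqrt{XY}$ at $P_i(s)$. Thus $s^{-C}e^{-s}\le\varrho\le e^{-s}$. We apply Part 1 in the coordinates
\[
\hat X=e^{-\zeta}X/\varrho,\qquad\hat Y=e^\zeta Y/\varrho,\qquad r=\hat X+\hat Y,\qquad\hat\xi=\xi-\zeta .
\]
We take $P_0=P_i(s)$, and $\cD$ is the set of points of time at most $s$. The points of $\Sigma$ have times in $[s-\ell-C,s]$. Since $R_1\le\frac12(z_{j+1}-z_j)-c\log s$, they lie in $\cZ$, avoid the excluded strips, and satisfy $r_j\ge c\,r_i$ for all $j$.

Let $U_*=\sigma_i\vartheta_i\beta\kappa_0\varrho^{-m}$, with $\vartheta_i=1$ if only (i) is being proved. Put
\[
\hat U=\frac U{U_*},\qquad\hat\theta=\frac\theta\varrho,\qquad v_1=\frac{e^\zeta A-U}{U_*},\qquad v_2=\frac{U-e^{-\zeta}B}{U_*}.
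\]
The definition of $\zeta$ means that $v_1(P_0)=0$. By \eqref{linear}, $v$ solves \eqref{model} in the new coordinates, with
\[
F=\Big(\frac{r\varrho\mu}m-1\Big)v+\frac{r\varrho}{mU_*}(-G,G).
\]
By (V1), $r\varrho\mu\le C$ on $\Sigma$. The term in $G$ is negligible by \eqref{G}. Suppose that $|r\varrho\mu/m-1|\le\delta'$ on $\Sigma\cap\{|\hat\xi|\le R'\}$. Then \eqref{tail} gives
\begin{equation}\label{TF}
\|\cT F\|\le\big(C_3\delta'+Ce^{-R'/2}\big)\|v\|+s^{-2},
\end{equation}
where $C_3$ depends only on $m$, and $C$ only on $m$, $k$ and $K$. By (V2) and \eqref{asym}, we may take $R'=R-1$ and $\delta'=10\delta$.

We next bound $v^{\rm in}$. On $\Sigma$,
\[
e^{\zeta-z_j}r_j^{-m}\le C(\varrho r)^{-m}\quad(j\ge i),\qquad e^{\zeta-z_j}r_j^{-m}\le e^{-\beta(\zeta-z_j)}(\varrho\hat X)^{-m}\le\frac Cs(\varrho\hat X)^{-m}\quad(j<i).
\]
So (V1) gives $|v_1|\le C(r^{-m}+s^{-1}\hat X^{-m})$. There are two cases.

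-- If $P^\uparrow$ lies on $\{\hat\xi=-R_1\}$, then at that point
\begin{equation}\label{edge}
r^{-m}\le e^{-2mR_1}\hat X^{-m}=s^{-1}e^{-R_1}\hat X^{-m}.
\end{equation}
Hence $|v_1(P^\uparrow)|\le Cs^{-1}\pi_1(P)$.

-- If $P^\uparrow$ lies on $\{r=e^\ell\}$, then $|v_1(P^\uparrow)|\le s^Ce^{-m\ell}\le s^Ce^{-\eta\ell}\pi_1(P)$, which is negligible.

\noindent The same bounds hold for $v_2$. For $R$ large and $\delta$ small, Lemma \ref{lemsec} and \eqref{TF} now yield
\begin{equation}\label{first}
\|v\|\le C/s .
\end{equation}

To conclude, we use the identities
\begin{equation}\label{grad}
\partial_{\hat X}\hat\theta=e^{\zeta-a}=1+v_1/\hat U,\qquad\partial_{\hat Y}\hat\theta=e^{b-\zeta}=1-v_2/\hat U .
\end{equation}
Since $|z_i'|\le C/s$, we have $P_i(s-\tau)=e^\tau P_0+O(1/s)$ in the new coordinates. Along this curve, $\hat U\simeq1$ by (V2). So \eqref{first} and \eqref{grad} show that $a-\zeta$ and the variation of $\hat\theta-r$ along the curve are $O(1/s)$. As $\hat\theta-r=\nu_i(s)\,r$ at $P_0$, this gives \eqref{rough}.

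Consider now the segment of time $s$ where $|\xi-z_i|\le R_2$. It has length at most $Ce^{2R_2}$, and $\frac12\le r\le Ce^{2R_2}$ on it. Move along it from $P_0$. As long as $\sigma_iu>0$ and $\hat\theta/r\in[\frac12,2]$, we have $\hat U\simeq r^{-m}$, and \eqref{first} gives $|v|/\hat U\le Cs^{-1}e^{(2m+2)R_2}$. Therefore
\[
\big|\hat\theta-r-\nu_i(s)\,r(P_0)\big|\le Cs^{-1}e^{(2m+4)R_2}=Cs^{-4/5}.
\]
By (V2), $|\nu_i|\le C\delta$. A continuity argument thus extends these bounds to the whole segment, and \eqref{core} follows.

\subsection*{Part 3: Proof of item (ii)}

We may apply item (i) to each soliton at every time in $[s-2\ell,s]$. By \eqref{rough}, the $\zeta_j$ vary by $O(\ell/s)$ on this interval. Write $\zeta_j=\zeta_j(s)$. By \eqref{core} and (V3), at all these times and for $|\xi-\zeta_j|\le R_2/2$,
\begin{equation}\label{window}
a=\zeta_j+O(s^{-1/2}),\quad b=\zeta_j+O(s^{-1/2}),\quad\theta=(e^{-\zeta_j}X+e^{\zeta_j}Y)\big(1+O(s^{-1/2})\big).
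\end{equation}
Note that $s^{-1/2}+e^{-R_2/4}+\ell e^{-R_1}\le\e$. By \eqref{window} and \eqref{amp}, we can take $R'=R_2/2$ and $\delta'=C\e$ in \eqref{TF}. With \eqref{first}, this gives
\begin{equation}\label{TF2}
\|\cT F\|\le C\e/s .
\end{equation}

\emph{The incoming waves.} Put
\[
J_-=\frac{\vartheta_{i-1}}{\vartheta_i}e^{-\beta(\zeta_i-\zeta_{i-1})},\qquad J_+=\frac{\vartheta_{i+1}}{\vartheta_i}e^{-\beta(\zeta_{i+1}-\zeta_i)},
\]
with $J_-=0$ if $i=1$ and $J_+=0$ if $i=k$. Both are $O(1/s)$. We claim that, on the boundary of $\Sigma$,
\begin{equation}\label{in}
v_1=\big(-J_-+O(\e/s)\big)\hat X^{-m}\ \text{ if }\hat\xi=-R_1,\qquad v_2=\big(J_++O(\e/s)\big)\hat Y^{-m}\ \text{ if }\hat\xi=R_1 .
\end{equation}
By symmetry, it is enough to prove the first estimate. Let $P\in\Sigma$ have $\hat\xi=-R_1$. At $P$, the term $\hat U=O(r^{-m})$ is admissible by \eqref{edge}. If $i=1$, so is $e^\zeta A/U_*$, by (V1).

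Suppose that $i\ge2$. Follow the line $X=\text{const}$ backward from $P$ to the point $P'$ where $\xi=\zeta_{i-1}+R_2/2$. This segment lies in $\cZ$, at times in $[s-2\ell,s]$. By \eqref{window} and \eqref{amp},
\[
A(P')=-\sigma_i\vartheta_{i-1}\beta\kappa_0\,e^{-\zeta_{i-1}}(e^{-\zeta_{i-1}}X)^{-m}(1+O(\e)).
\]
That is, $e^\zeta A(P')/U_*=-J_-\hat X^{-m}(1+O(\e))$. Next,
\[
|A(P)-A(P')|\le C\sum_j\int_P^{P'}r_j^{-m-1}dY ,
\]
up to a negligible term. For $j\ge i$, the integral is at most $Ce^{-z_i}r_i(P)^{-m}$, which is admissible by \eqref{edge}. For $j<i$, it is at most
\[
CY(P')\,(e^{-\zeta_{i-1}}X)^{-m-1}\le Ce^{-R_2}|A(P')| .
\]
This proves \eqref{in}.

\emph{Conclusion.} Let
\[
v^*=-J_-\Psi^-+J_+\Psi^++\lambda\,r^{-m}(1,1),
\]
where $\lambda=O(1/s)$ is chosen so that $v_1^*(P_0)=0$. By \eqref{Psi}, \eqref{edge} and the bound $|\log r|\le\ell$, the function $v^*$ also satisfies \eqref{in}. On $\Sigma\cap\{r=e^\ell\}$ we have $|v^*|\le s^Ce^{-m\ell}$, which is negligible as in Part 2. Hence $\|(v-v^*)^{\rm in}\|\le C\e/s$.

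The difference $v-v^*$ solves \eqref{model} with the same $F$ as $v$. Lemma \ref{lemsec} and \eqref{TF2} therefore give
\[
\|v-v^*\|\le C\e/s .
\]
From the explicit form of $\Psi^\pm$, we have $r^mv_1^*=c_1\tau(J_--J_+)$ at the point $e^\tau P_0$. At $P_i(s-\tau)=e^\tau P_0+O(1/s)$, we have $\hat U=r^{-m}(1+O(\e))$ by \eqref{window} and \eqref{amp}. Using \eqref{grad} at this point, we obtain
\[
\zeta_i(s)-\zeta_i(s-\tau)=\log\big(1+v_1/\hat U\big)=c_1\tau(J_--J_+)+O(\e/s).
\]
This is \eqref{fine}, and Proposition \ref{propdyn} is proved.\qed

\end{document}
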